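\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\gap}{\operatorname{gap}}
\newcommand{\Halve}{\textsc{Halve}}
\newcommand{\Rebuild}{\textsc{Rebuild}}

\title{Simpler Deterministic Approximation Algorithms\\ for Fully Dynamic Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of two theorems of Bhattacharya, Henzinger and Nanongkai
[STOC 2016]. (1) A $(2+\epsilon)$-approximate maximum matching in a fully dynamic
general graph can be maintained deterministically in
$\operatorname{poly}(\log n,1/\epsilon)$ amortized update time. Our algorithm keeps a
chain of greedy bounded-degree subgraphs and rebuilds each one on a timer. It needs no
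fractional matching algorithm, no augmenting paths and no appeal to Vizing's theorem,
and its analysis uses no outside result. (2) In a bipartite graph, the size of a maximum
matching can be approximated deterministically within a constant factor below two in
$O(n^{1/K})$ amortized update time, for every constant $K$. This follows by induction
from a two-pass greedy procedure.
\end{abstract}

\section{Introduction}

A fully dynamic matching algorithm receives an $n$-node graph through a sequence of
edge insertions and deletions, called \emph{updates}. After each update it reports the
changes to a large matching or, in the weaker \emph{value} version, an estimate of the
maximum matching size. Onak and Rubinfeld~\cite{OR10} obtained a randomized constant
approximation with polylogarithmic update time and asked for a deterministic one.
Bhattacharya, Henzinger and Nanongkai~\cite{BHN16} answered this question with ratio
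$2+\epsilon$. They also went below ratio two for the value version in bipartite graphs,
with arbitrarily small polynomial update time.

Their first result has since been reproved and sharpened. Bhattacharya and
Kiss~\cite{BK21} gave a simpler algorithm with update time $O(\log^4 n)$ for constant
$\epsilon$, and Kiss~\cite{Kiss22} obtained a polylogarithmic worst-case bound.
Bhattacharya, Kiss, Sidford and Wajc~\cite{BKSW24} reached amortized time
$\epsilon^{-3}\log n\cdot\operatorname{polylog}(1/\epsilon)$. These are the simplest
proofs that we know of. Like the original, each of them has three parts:
\begin{enumerate}
\item a dynamic algorithm for an approximately maximal \emph{fractional}
matching~\cite{BHI15,BKul19};
\item a dynamic rounding scheme, which turns it into a sparse subgraph;
\item a $(1+\epsilon)$-approximation algorithm for matching in that non-bipartite
subgraph, as in~\cite{GP13,PS16}.
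\end{enumerate}
The first and third parts are imported, and both have substantial proofs of their own.

\paragraph{Our Results.}
We show that the first and third parts can be dropped. The following is the main theorem
of~\cite{BHN16}, with an explicit polynomial.

\begin{theorem}\label{th:general}
Let $\epsilon\in(0,1)$. A $(2+\epsilon)$-approximate maximum matching in a general graph
can be maintained deterministically in $O(\epsilon^{-1}\log^3 n+\epsilon^{-5})$ amortized
update time.
\end{theorem}

The algorithm of~\cite{BKSW24} remains faster; our contribution is the proof. We keep
subgraphs whose degree bounds halve from one to the next. Each is obtained from its
predecessor by halving all degrees approximately and then adding edges greedily. The
greedy additions do the work of the fractional algorithm. We halve by taking a cut, so
the outcome is bipartite and its edges are easy to partition into matchings. This does
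the work of Vizing's theorem and of the $(1+\epsilon)$-approximation algorithm.

Several ingredients come from earlier work. Layers of degree splitting with lazy rebuilds
appear in~\cite{BHN16,BK21,BKSW24}, where they are applied to the support of a given
fractional matching. Our final subgraph is a relaxation of the \emph{kernel}
of~\cite{BHI15}, and the lazy recomputation of the output is due to Gupta and
Peng~\cite{GP13}. Averaging over the classes of an edge colouring is used
in~\cite{BHN16}. Chuzhoy, Khanna and Song~\cite{CKS26} combine such averaging with greedy
bounded-degree subgraphs, greedy extension and a multi-level refinement, to maintain an
exactly maximal matching in $n^{1/2+o(1)}$ time. Our cut comes from the textbook rule for
balancing vectors~\cite[Section~2.4]{AS}, and the bipartite edge colouring is
Gabow's~\cite{Gab76}. What we believe to be new is the use of the halving chain directly
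on the input graph, together with its analysis by a single quantity, the \emph{gap}.

We also reprove the second theorem of~\cite{BHN16}, whose update time is $O(n^{2/K})$.

\begin{theorem}\label{th:bipartite}
Let $K\ge1$ be a constant integer and let $\alpha_K=(1/2+6^{-K-1})^{-1}<2$. In a bipartite
graph, a fractional matching whose size is an $\alpha_K$-approximation to the maximum
matching size can be maintained deterministically, together with its size, in
$O(n^{1/K})$ amortized update time.
\end{theorem}

Here we keep two ideas of~\cite{BHN16}: a second pass from saturated nodes to lightly
loaded ones, inspired there by~\cite{KMM12}, and the use of node copies to model
capacities. We replace their simultaneous invariants for $K$ levels by an induction whose
step rests on two inequalities. An advantage over $1/2$ that decays exponentially with
the number of stages also occurs in the online batch model of Lee and Singla~\cite{LS17}.

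\paragraph{Organization.}
Section~\ref{sec:prelim} fixes the notation. Sections~\ref{sec:general}
and~\ref{sec:bipartite} prove Theorems~\ref{th:general} and~\ref{th:bipartite}, and can be
read independently. Section~\ref{sec:open} lists two questions.

\subsection{Notations and preliminaries}\label{sec:prelim}

The graph $G=(V,E)$ is simple, has $n\ge2$ nodes, and starts with no edges. We write $\mu$
for its current maximum matching size, and $\deg_v(H)$ for the number of edges of an
edge-set $H$ at a node $v$. We call $H$ \emph{$d$-bounded} if all these degrees are at most
$d$. A node-set \emph{covers} $H$ if it contains an endpoint of every edge of $H$. A set
that covers $E$ has at least $\mu$ nodes. The $2\mu$ endpoints of a maximum matching cover
$E$, and so
\begin{equation}\label{eq:size}
|H|\le 2d\mu\qquad\text{for every $d$-bounded }H\subseteq E.
\end{equation}
To \emph{offer} an edge to $H$ \emph{with capacity $d$} is to add it to $H$ if both its
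endpoints have degree less than $d$ in $H$. Otherwise the edge is \emph{refused}.

Edge-sets are stored as doubly linked lists with degree counters, and every edge points to
its positions in these lists. The record of a node or edge is created at its first use,
and an update finds it in $O(\log n)$ time in a search tree. A procedure applied to an
edge-set never visits the nodes that are isolated in that set.

\section{General Graphs}\label{sec:general}

We prove Theorem~\ref{th:general} with ratio $2+O(\epsilon)$ for $\epsilon\le1/12$, which
suffices after rescaling $\epsilon$. Let $D=O(\epsilon^{-2})$ be the least power of two
with $\sqrt D\ge100/\epsilon$.

\subsection{An overview of our approach}

Offer all edges to an empty set $H$ with capacity $d$. The nodes that reach degree $d$
cover the refused edges. We want to keep such a cover while $d$ is halved repeatedly and
edges are deleted. Its nodes will not all stay full, so we measure their total shortfall.

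\begin{definition}
For a $d$-bounded edge-set $H$ and a node-set $C$, let
\[
\gap_d(H,C)=\sum_{v\in C}\Bigl(1-\frac{\deg_v(H)}{d}\Bigr).
\]
A \emph{loose kernel} is a $2D$-bounded set $H\subseteq E$ for which some node-set $C$
covers $E\setminus H$ and satisfies $\gap_{2D}(H,C)\le\epsilon(|C|+\mu)$.
\end{definition}

The set $C$ appears only in the analysis. The algorithm never computes it.

\begin{lemma}\label{lm:maintain}
A loose kernel can be maintained in $O(\epsilon^{-1}\log^3n)$ amortized update time.
\end{lemma}

\begin{lemma}\label{lm:extract}
From a loose kernel $H$, a matching of size at least $(1/2-2\epsilon)\mu$ can be computed
in $O(D(|H|+1))$ time.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:general}]
Maintain a loose kernel $H$, and compute a matching $M$ by Lemma~\ref{lm:extract}. Let $q$
be its size when computed, and let $t$ count the updates since then. Remove deleted edges
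from $M$, and recompute $M$ as soon as $t>\epsilon q$. While $t\le\epsilon q$, we have
$|M|\ge(1-\epsilon)q$ and $\mu\le q/(1/2-2\epsilon)+\epsilon q$, so the ratio is
$2+O(\epsilon)$.

At a recomputation, $\mu\le3q+t=O(t/\epsilon)$, and $|H|\le4D\mu$ by~\eqref{eq:size}.
Computing the new matching and reporting the changes therefore takes $O(D^2t/\epsilon)$
time, which is $O(\epsilon^{-5})$ per update.
\end{proof}

Both lemmas use the following procedure. Their proofs are in
Sections~\ref{sec:maintain} and~\ref{sec:extract}.

\subsection{A degree-halving procedure}

\begin{lemma}\label{lm:halve}
Let $d\ge1$ be an integer and let $H$ be $2d$-bounded. In $O(|H|)$ time we can compute a
bipartite $d$-bounded set $B=\Halve(H,d)\subseteq H$ such that, for every $C\subseteq V$,
\[
\gap_d(B,C)\le\gap_{2d}(H,C)+\frac{|C|+3|H|/d}{\sqrt d}.
\]
\end{lemma}

\begin{proof}
Let $a_u\in\{0,1\}^V$ be the indicator vector of the neighbours of $u$ in $H$. Start with
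$\sigma=0$. For each endpoint $u$ of $H$ in turn, choose a sign $s_u=\pm1$ with
$s_u\langle\sigma,a_u\rangle\le0$, and add $s_ua_u$ to $\sigma$. This takes $O(\deg_u(H))$
time and raises $\|\sigma\|_2^2$ by at most $\|a_u\|_2^2=\deg_u(H)$. Hence at the end
$\|\sigma\|_2^2\le2|H|=2hd$, where $h=|H|/d$.

Let $X$ be the set of edges of $H$ whose endpoints have opposite signs. It is bipartite.
Since $\sigma_v$ is the sum of the signs of the neighbours of $v$,
\[
\bigl|\deg_v(X)-\deg_v(H)/2\bigr|=|\sigma_v|/2 .
\]
The set $U=\{v:\deg_v(X)>d\}$ has at most $2h$ nodes. Obtain $B$ from $X$ by deleting
edges at each $v\in U$ until its degree is at most $d$. As $\deg_v(H)/2\le d$, this takes
at most $|\sigma_v|/2$ deletions at $v$, and each deletion lowers two degrees. By the
Cauchy--Schwarz inequality,
\begin{align*}
\sum_{v\in C}\Bigl(\frac{\deg_v(H)}2-\deg_v(B)\Bigr)
&\le\frac12\sum_{v\in C}|\sigma_v|+\sum_{v\in U}|\sigma_v|\\
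&\le\Bigl(\frac{\sqrt{|C|}}2+\sqrt{2h}\Bigr)\sqrt{2hd}
\;\le\;(|C|+3h)\sqrt d .
\end{align*}
Dividing by $d$ gives the lemma.
\end{proof}

\subsection{Maintaining a loose kernel: Proof of Lemma~\ref{lm:maintain}}
\label{sec:maintain}

Let $L=\lceil\log_2n\rceil$, $\delta=\epsilon/(100L)$ and $d_i=2^iD$. We keep a
$d_i$-bounded set $H_i\subseteq E$ at each \emph{level} $i=1,\dots,L$, with $H_L=E$. Offers
to $H_i$ have capacity $d_i$. Each level $i<L$ also has two counters $m_i$ and $t_i$.
Initially all sets are empty and all counters are zero, and we regard every level as just
rebuilt. We will show that $H_1$ is a loose kernel.

\paragraph{The subroutine $\Rebuild(i)$.}
Set $H_i\gets\Halve(H_{i+1},d_i)$, and offer every other edge of $H_{i+1}$ to $H_i$. Then
set $m_i\gets|H_{i+1}|$ and $t_i\gets0$.

\paragraph{Handling the insertion/deletion of an edge.}
\begin{enumerate}
\item Update $E$. For every $i<L$, offer the edge to $H_i$ if it is inserted, remove it
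from $H_i$ if it is deleted, and increase $t_i$ by one.
\item If $t_i>\delta m_i$ for some $i$, take the largest such $i$ and call
$\Rebuild(i),\Rebuild(i-1),\dots,\Rebuild(1)$ in this order.
\end{enumerate}

\paragraph{Correctness.}
Fix a moment between updates, and let $\mu$, $m_i$ and $t_i$ denote the values at this
moment. Step~2 ensures that $t_i\le\delta m_i\le m_i/2$. So at least half of the $m_i$
edges from which level $i$ was last rebuilt are still in $E$. They form a $2d_i$-bounded
set, and~\eqref{eq:size} gives
\begin{equation}\label{eq:mi}
m_i/d_i\le8\mu .
\end{equation}

Let $\tau_i$ be the last call to $\Rebuild(i)$. By Step~2, the calls
$\tau_{L-1},\dots,\tau_1$ occur in this order. Replay the execution while \emph{watching}
one set at a time: $H_L$ until $\tau_{L-1}$, then $H_{L-1}$ until $\tau_{L-2}$, and so on,
and finally $H_1$ from $\tau_1$ to the present. Start with $C=\emptyset$. Whenever the
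watched set $H_i$ refuses an edge, put into $C$ an endpoint of that edge whose degree in
$H_i$ is $d_i$. An edge of $E$ can be left out of the watched set only by being refused,
either on insertion or during a rebuild. Hence the final set $C$ covers $E\setminus H_1$.

Now follow the quantity $\gap_{d_i}(H_i,C)$ for the watched set $H_i$. It starts at zero.
A node contributes zero when it joins $C$, and an accepted offer cannot increase the gap.
So each level $i<L$ raises the gap in only two ways. One is the call to \Halve{} at
$\tau_i$, which is bounded by Lemma~\ref{lm:halve}. The other is through at most
$t_i\le\delta m_i$ deletions, each of which adds at most $2/d_i$. Since $C$ only grows,
its final value satisfies
\begin{align*}
\gap_{2D}(H_1,C)
&\le\sum_{i=1}^{L-1}\Bigl(\frac{|C|+3m_i/d_i}{\sqrt{d_i}}+\frac{2\delta m_i}{d_i}\Bigr)\\
&\le\frac{3(|C|+24\mu)}{\sqrt D}+16\delta L\mu
\;\le\;\epsilon(|C|+\mu).
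\end{align*}
Here we used~\eqref{eq:mi}, the bound $\sum_{i\ge1}2^{-i/2}<3$, and the fact that both
$1/\sqrt D$ and $\delta L$ are at most $\epsilon/100$. Thus $H_1$ is a loose kernel.

\paragraph{Analyzing the amortized update time.}
Step~1 takes $O(L)$ time. Suppose that Step~2 starts at level $i$. Level $i+1$ has not been
rebuilt since the last rebuild of level $i$, so $|H_{i+1}|\le m_i+t_i\le2t_i/\delta$. The
newly built sets all lie inside $H_{i+1}$, and hence the rebuilds take $O(Lt_i/\delta)$
time in total. (Discarding an edge from an old set is paid for when it is added.) Charge
$O(L/\delta)$ to each of the $t_i$ updates counted at level $i$. Since $t_i$ is now reset,
an update is charged at most once per level. The amortized time is
$O(L^2/\delta)=O(\epsilon^{-1}\log^3n)$. \qed

\subsection{Extracting a matching: Proof of Lemma~\ref{lm:extract}}\label{sec:extract}

Let $C$ be a set witnessing that $H$ is a loose kernel, and compute $B=\Halve(H,D)$. Since
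$|H|\le4D\mu$ by~\eqref{eq:size}, Lemma~\ref{lm:halve} gives
\begin{equation}\label{eq:B}
\gap_D(B,C)\le\epsilon(|C|+\mu)+\frac{|C|+12\mu}{\sqrt D}\le2\epsilon(|C|+\mu).
\end{equation}

Next, partition $B$ into $D$ matchings, as in~\cite{Gab76}. At each node, pair up its
edges, leaving at most one unpaired. The pairs link the edges into open and closed trails,
and the closed ones have even length because $B$ is bipartite. Colour every trail
alternately with two colours. Paired edges get different colours, so both colour classes
are $(D/2)$-bounded. Repeat within each class. After $\log_2D$ rounds we have matchings
$M_1,\dots,M_D$, some possibly empty. Extend each $M_j$ greedily to a maximal matching
$M_j'$ of $H$, and return the largest of these, say $M$. All this takes $O(D(|H|+1))$ time.

A node $v$ is matched in exactly $\deg_v(B)$ of the $M_j$. So the average, over $j$, of the
number of nodes of $C$ missed by $M_j$ equals $\gap_D(B,C)$. Fix an index $j$ for which
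this number is at most the average, and let $Q$ be the union of $C$ and the endpoints of
$M_j'$. The set $C$ covers $E\setminus H$ and the endpoints of $M_j'$ cover $H$, so
$|Q|\ge\mu$. Also $|Q|\ge|C|$. By~\eqref{eq:B},
\[
|Q|\le2|M_j'|+\gap_D(B,C)\le2|M|+4\epsilon|Q| .
\]
Therefore $2|M|\ge(1-4\epsilon)|Q|\ge(1-4\epsilon)\mu$. \qed

\medskip
This completes the proof of Theorem~\ref{th:general}.

\section{Bipartite Graphs}\label{sec:bipartite}

A \emph{fractional matching} assigns nonnegative weights to the edges so that the total at
each node is at most one. Its \emph{size} is the sum of the weights. Let
$r=\lceil n^{1/K}\rceil$, and note that $\log n=O(r)$. The hidden constants in this section
depend on $K$.

\begin{lemma}\label{lm:induction}
Let $k\ge0$ and $c\ge1$ be constant integers. In a dynamic graph with $O(n)$ nodes whose
degrees never exceed $cr^k$, a fractional matching of size at least $(1/2+6^{-k-1})\mu$ can
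be maintained, together with its size, in $O(r)$ amortized update time.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:bipartite}]
Apply Lemma~\ref{lm:induction} with $k=K$ and $c=1$. By K\H{o}nig's theorem, the edges of a
bipartite graph can be covered by $\mu$ nodes, so no fractional matching has size above
$\mu$.
\end{proof}

\subsection{A two-pass greedy procedure}

\begin{lemma}\label{lm:greedy}
Let $d\ge1$ be an integer and let $0<\eta\le1/6$. In $O(|E|)$ time we can compute a
$5d$-bounded set $H\subseteq E$ whose nodes of degree at least $4d$ cover $E\setminus H$,
with the following property. Writing $\ell_v=\deg_v(H)/(5d)$, there are prices $p_v\ge0$
with $\sum_vp_v=|H|/(5d)$ and
\begin{align}
p_u+p_v&\ge1/2+\eta/5&&\text{for every }(u,v)\in E\setminus H,\label{eq:edge}\\
p_v+(1/2+\eta)(1-\ell_v)&\ge1/2+\eta/5&&\text{for every }v\in V.\label{eq:node}
\end{align}
\end{lemma}

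\begin{proof}
In the first pass, offer every edge to $H=\emptyset$ with capacity $4d$. Call the nodes
that reach degree $4d$ \emph{tight}. They cover the refused edges. In the second pass, scan
the refused edges $(u,v)$, with $u$ tight, and add $(u,v)$ to $H$ if currently
$\deg_u(H)<5d$ and $\deg_v(H)<2d$.

Let $a_v$ be $1/(5d)$ times the number of second-pass edges at $v$, taken with a plus sign
if $v$ is tight and a minus sign otherwise. Set
\[
p_v=\ell_v/2+\eta a_v .
\]
Every second-pass edge has exactly one tight endpoint. Hence $\sum_va_v=0$ and
$\sum_vp_v=|H|/(5d)$. Also $p_v\ge(1/2-\eta)\ell_v\ge0$.

For~\eqref{eq:edge}, let $u$ be a tight endpoint. The second pass left the edge out, so
$\ell_u=1$ or $\ell_v\ge2/5$. In the first case $p_u=1/2+\eta/5$. In the second case
$p_u+p_v\ge\frac25+\frac25(\frac12-\eta)\ge1/2+\eta/5$, because $\eta\le1/6$.

The left side of~\eqref{eq:node} equals $1/2+\eta(1-\ell_v+a_v)$, so it suffices to show
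that $\ell_v-a_v\le4/5$. If $v$ is tight or has no second-pass edge, then $\ell_v-a_v$ is
its first-pass degree divided by $5d$, which is at most $4/5$. Otherwise
$-a_v\le\ell_v\le2/5$, and the bound holds again.
\end{proof}

\subsection{The induction: Proof of Lemma~\ref{lm:induction}}

\paragraph{The base step.}
For $k=0$ the degrees are constant, and we keep a matching $M$ with no augmenting path of
at most three edges. Then $|M|\ge\frac23\mu$, since every augmenting path in the symmetric
difference with a maximum matching contains at least two edges of $M$. After an update,
remove the edge from $M$ if necessary and put its endpoints on a list. While the list is
nonempty, take a node off it and search in constant time for a short augmenting path through
that node. If there is one, augment and put its nodes on the list. This is correct because
a new short augmenting path must contain a node whose edges or mate just changed. Each
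augmentation enlarges $M$, and only deletions shrink it, so there are no more augmentations
than updates.

\paragraph{The algorithm for $k\ge1$.}
Let $d=r^{k-1}$, $\eta=6^{-k}$ and $N=60/\eta$. We work in phases. A phase begins by applying
Lemma~\ref{lm:greedy} to the current graph. The resulting $H$, $\ell$ and $p$ stay fixed
during the phase. Let $t$ count the updates in the phase. A new phase begins as soon as
$t>|H|/(60N)$.

We keep a set $F\subseteq E$, which equals $H$ at the start of the phase. Deleted edges
leave $F$, and inserted edges are offered to $F$ with capacity $6d$. Form a graph $G^*$ with
$b_v=\lfloor N(1-\ell_v)\rfloor$ copies of each node $v$, in which all copies of $u$ are
joined to all copies of $v$ whenever $(u,v)\in F$. We view $G^*$ as a single dynamic graph
on $V\times\{1,\dots,N\}$, which is emptied and refilled between phases. Its degrees are at
most $6Nr^{k-1}$. By induction, we can maintain in it a fractional matching $w^*$ of size at
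least $(1/2+\eta)\mu^*$, where $\mu^*$ is its maximum matching size.

Our fractional matching $w$ gives weight $1/(5d)$ to every edge of $H$ not yet deleted. In
addition, each edge of $F$ receives $1/N$ times the total $w^*$-weight of its copies. The
total at a node $v$ is at most $\ell_v+b_v/N\le1$.

\paragraph{The approximation guarantee.}
Take a maximum matching $M$ of $G$. An edge refused by $F$ has an endpoint that received at
least $d$ insertions in this phase, and there are at most $2t/d$ such nodes. So all but at
most $2t/d$ edges of $M$ either lie in $F$, or were in $E\setminus H$ at the start of the
phase. An edge $(u,v)$ of the second kind satisfies~\eqref{eq:edge}. For an edge of the
first kind, applying~\eqref{eq:node} to an endpoint with fewer copies gives
\[
p_u+p_v+(1/2+\eta)\frac{\min(b_u,b_v)}N\ge\frac12+\frac\eta5-\frac1N .
\]
Sum over both kinds of edges, and note that $\mu^*\ge\sum_{(u,v)\in M\cap F}\min(b_u,b_v)$.
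It follows that the size of $w$ is at least
\[
\frac{|H|-t}{5d}+(1/2+\eta)\frac{\mu^*}N
\ge\Bigl(\frac12+\frac\eta5-\frac1N\Bigr)\mu-\frac{3t}d .
\]
At least half of $H$ is still in $E$, so $|H|\le20d\mu$ by~\eqref{eq:size}, and hence
$3t/d\le\mu/N$. Since $\eta/5-2/N=\eta/6$, the size of $w$ is at least
$(1/2+6^{-k-1})\mu$.

\paragraph{Analyzing the amortized update time.}
At the start of a phase, $E\setminus H$ is covered by at most $|H|/(2d)$ nodes, each of
degree at most $cr^k=crd$. So $|E|=O(r|H|)$, which bounds the time for
Lemma~\ref{lm:greedy}. A phase of $t$ updates causes $O(|H|+t)$ updates to $G^*$, including
those that fill and empty it. Each costs $O(r)$ amortized time, and each change to $w^*$
causes one change to $w$. Thus the phase costs $O(r(|H|+t))$. In a completed phase
$|H|=O(t)$. In the last phase, $|H|$ is at most the total number of updates, because the
graph starts empty. The amortized update time is therefore $O(r)$. \qed

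\section{Open Problems}\label{sec:open}

Can the chain of Section~\ref{sec:maintain} match the update time of~\cite{BKSW24} without
becoming more complicated? The induction of Section~\ref{sec:bipartite} loses a constant
fraction of its advantage over $1/2$ at every level, so it gives no fixed ratio below two
once the number of levels grows. Randomized algorithms achieve such a ratio for the value
version in polylogarithmic time~\cite{Beh23,BKSaW23}. We know of no deterministic algorithm
that does.

\end{document}
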